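\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\X}{\mathcal{X}_p}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{\bf The fast $p$-Laplacian evolution equation.\\
A short proof of the global Harnack principle\\ and of convergence in relative error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider nonnegative integrable solutions of $u_t=\Delta_pu$ on $\RN$, with $\frac{2N}{N+1}<p<2$. Bonforte, Simonov and Stan proved that three properties are equivalent: an integral tail condition on the datum, two-sided bounds by Barenblatt solutions, and uniform convergence in relative error to the Barenblatt solution of the same mass.

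We give a short proof of this theorem, in the whole range and with computable constants. It starts from the well-posedness of the Cauchy problem and the $W^{1,1}$ Sobolev and Poincar\'e inequalities. The main tool is a comparison lemma: a small excess of a solution over a strict supersolution disappears in finite time. Smoothing effects, H\"older estimates, the reflection principle, compactness and the uniqueness of the fundamental solution are not used.
\end{abstract}

\section{Introduction and main results}

This paper is about the Cauchy problem
\begin{equation}\label{PLE}
u_t=\Delta_pu:=\operatorname{div}\big(|\nabla u|^{p-2}\nabla u\big)\quad\text{in }\RN\times(0,\infty),\qquad u(\cdot,0)=u_0,
\end{equation}
in the \emph{good fast diffusion range} and for integrable data:
\begin{equation}\label{range}
N\ge1,\qquad \frac{2N}{N+1}<p<2,\qquad 0\le u_0\in L^1(\RN).
\end{equation}
The following exponents are fixed throughout:
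\[
\mu=\frac1{2-p},\quad \sigma=\frac p{2-p},\quad \gamma=\frac{p-1}{2-p},\quad q=\frac p{p-1},\quad \beta=\frac1{p-N(2-p)},\quad\alpha=N\beta .
\]
They satisfy $\sigma=\gamma q$ and $\alpha+\mu=\beta\sigma$. The lower bound on $p$ means that $\sigma>N$. The model solutions are the \emph{Barenblatt solutions} of mass $M>0$,
\begin{equation}\label{Bar}
\B(x,t;M)=t^{\mu}\Big[b_1M^{-(2-p)\beta q}\,t^{\beta q}+b_2|x|^q\Big]^{-\gamma},
\end{equation}
where $b_2=\beta^{1/(p-1)}/\sigma$ and $b_1$ is fixed by $\int\B(x,1;1)\,dx=1$. They decay like $|x|^{-\sigma}$. Bonforte, Simonov and Stan \cite{BSS} determined which solutions share this behaviour. Our question concerns the method:
\begin{equation}\tag{Q}\label{Q}
\textit{How much of the theory of singular parabolic equations does their result require?}
\end{equation}
It turns out that the basic well-posedness theory suffices.

\subsection{Main result. Global Harnack Principle and convergence in relative error}

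Let $\X$ be the space of those $f\in L^1(\RN)$ for which
\[
\|f\|_{\X}:=\sup_{R>0}R^{\sigma-N}\int_{|x|>R}|f|\,dx<\infty .
\]
The equivalence below is \cite[Theorem 1.1]{BSS}.

\begin{theorem}\label{main}
Assume \eqref{range}. Let $u$ be the weak solution of \eqref{PLE} and $M=\|u_0\|_1$. The following are equivalent.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=*]
\item {\rm(Tail condition)} $u_0\in\X\setminus\{0\}$.
\item {\rm(Global Harnack Principle)} For each $t_0>0$ there are $\tau_1\in(0,t_0)$ and $\tau_2,M_1,M_2>0$ such that
\[
\B(x,t-\tau_1;M_1)\le u(x,t)\le\B(x,t+\tau_2;M_2)\qquad\text{for }x\in\RN,\ t>t_0 .
\]
\item {\rm(Uniform convergence in relative error)} $M>0$ and
\[
\lim_{t\to\infty}\Big\|\frac{u(\cdot,t)}{\B(\cdot,t;M)}-1\Big\|_{\infty}=0 .
\]
\end{enumerate}
Under {\rm(i)}, fix any $K\ge\|u_0\|_{\X}$ and put $t_*=K^{2-p}$, $\theta=\min\{1,t_0/t_*\}$. Then {\rm(ii)} holds with
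\begin{equation}\label{constants}
\begin{aligned}
M_1&=c_1\theta^{\mu}M,&\qquad \tau_1&=(1-c_1^{2-p})\,\theta\,t_*,\\
M_2&=C_1\theta^{-\alpha}M,& \tau_2&=\big((C_1\theta^{-\alpha})^{2-p}-\theta\big)\,t_*,
\end{aligned}
\end{equation}
where $0<c_1<1<C_1$ depend only on $N$ and $p$.
\end{theorem}

\begin{remark}
\begin{enumerate}[leftmargin=*]
\item The constants $c_1$ and $C_1$ come from finitely many explicit inequalities, so they are computable. We do not try to optimize them.
\item The lower bound extends to every nontrivial $u_0\ge0$ in $L^1(\RN)$. Apply the theorem to $u_0\chi_{B_R}$ with $K=R^{\sigma-N}\int_{B_R}u_0$, and use comparison. This recovers \cite[Theorem 3.2]{BSS}.
\item The gradient estimates of \cite{BSS} are separate results and are not discussed here.
\end{enumerate}
\end{remark}

\subsubsection{Relevance of the proof and earlier work}

For the fast diffusion equation $u_t=\Delta u^m$, convergence in relative error is due to V\'azquez \cite{V} and the Global Harnack Principle to Bonforte and V\'azquez \cite{BV}. The optimal class of data was found by Bonforte and Simonov \cite{BS}. For \eqref{PLE}, the only proof of the full equivalence that we know is the one in \cite{BSS}. The later work \cite{BCS} builds on it to obtain rates. Upper bounds of Barenblatt type on manifolds are proved in \cite{GSS} by De Giorgi iteration. Global Harnack inequalities also follow from the second order estimates of \cite{EV}, see \cite{AB}. We use neither approach.

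The present proof departs from \cite{BSS} in four places.
\begin{itemize}[leftmargin=*]
\item \emph{From integral to pointwise bounds.} In \cite{BSS} this requires the local and global smoothing effects, and a H\"older estimate for the asymptotics. Here Lemma~\ref{key}, a single differential inequality, does all of this.
\item \emph{Motion of mass.} A weighted gradient estimate and an iteration over annuli are replaced by one barrier (Lemma~\ref{mass}). The resulting inequality controls tails both forward and backward in time.
\item \emph{Convergence in $L^1$.} The rescaling and compactness method of \cite{KV} ends by identifying the limit as the fundamental solution. We use instead a bounded entropy with compactly supported integrand.
\item \emph{The lower bound.} In \cite{BSS} it rests on Aleksandrov's reflection principle, an optimization over radii and a comparison in exterior domains. We prove the large time behaviour first, and the lower bound then follows from time monotonicity in a few lines.
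\end{itemize}

Several ideas are borrowed. Lemma~\ref{key} plays the role of De Giorgi's first lemma \cite{DG}. Its proof combines an interpolation argument in the style of Nash \cite{Na} with the energy method for finite time extinction \cite{ADS}. Rescaling around points where a weighted supremum is nearly attained is a standard device, see for instance \cite{PQS}. Lemma~\ref{mass} is a version of the local mass estimates of \cite{HP,DH}. Our entropy is a truncation of the relative entropy used in \cite{DD,ABC}; the truncation removes the integrability problems near $p=\frac{2N}{N+1}$ that are discussed in \cite{BCS}. The final splitting into an inner and an outer region is that of \cite{V,BSS}.

\subsection{Structure of the paper}

Section~\ref{S2} lists the facts we quote and proves the comparison lemma. The upper bound is in Section~\ref{S3}. Section~\ref{S4} treats the large time behaviour and deduces the lower bound. Theorem~\ref{main} is assembled in Section~\ref{S5}.

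\section{Preliminaries}\label{S2}

We write $A(\xi)=|\xi|^{p-2}\xi$ and $\rho(x)=1+|x|$. Constants $c,C>0$ depend only on $N$ and $p$ unless otherwise stated. Pointwise inequalities are proved for every $t$ and almost every $x$, hence they hold everywhere for the continuous representative of $u$.

\subsection{Reminder about existing results}

As in \cite[Section 2]{BSS}, the solution of \eqref{PLE} is the unique nonnegative weak solution of \cite{DH}, which for integrable data is the semigroup solution. We quote two standard properties of it. They express that $-\Delta_p$ is completely accretive \cite{BC2,CH} and is the subdifferential in $L^2$ of $\frac1p\int|\nabla u|^p$ \cite[Chapter III]{Br}.

\medskip
\noindent$\bullet$ \emph{Contraction.} The solutions form a semigroup, $u\in C([0,\infty);L^1)$, and any two of them satisfy
\begin{equation}\label{contr}
\int\big(u(t)-v(t)\big)_+\,dx\le\int\big(u(s)-v(s)\big)_+\,dx\qquad\text{for }0\le s\le t .
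\end{equation}
This contains the comparison principle and the contraction in $L^1$.

\medskip
\noindent$\bullet$ \emph{Finite energy.} If $u(s)\in L^2$, then $u\in C([s,\infty);L^2)$ and
\begin{equation}\label{energy}
u_t\in L^\infty_{\rm loc}((s,\infty);L^2),\qquad \nabla u\in L^\infty_{\rm loc}((s,\infty);L^p).
\end{equation}

\subsection{Elementary consequences}

\noindent$\bullet$ \emph{Scaling and time monotonicity.} If $u$ is a solution, then for $\lambda,r>0$ and $x_0\in\RN$ so is
\begin{equation}\label{scal}
\lambda\,u(x_0+rx,\lambda^{p-2}r^pt).
\end{equation}
For $x_0=0$, $r=1$ and $\lambda\ge1$, this solution lies above $u$ by comparison. We obtain the B\'enilan--Crandall inequality \cite{BC1}:
\begin{equation}\label{BC}
u(x,t)\ge(t/T)^{\mu}\,u(x,T)\qquad\text{for }0<t\le T .
\end{equation}

\noindent$\bullet$ \emph{Barenblatt profiles.} Put
\[
F_a(y)=(a+b_2|y|^q)^{-\gamma},\qquad G=F_{b_1}=\B(\cdot,1;1).
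\]
Then $c\rho^{-\sigma}\le G\le C\rho^{-\sigma}$. The profiles $F_a$ decrease with $a$, and $\int F_a\to0$ as $a\to\infty$. With $x_0=0$, the scaling \eqref{scal} turns $\B(\cdot,\cdot;M)$ into $\B(\cdot,\cdot;\lambda r^{-N}M)$. In particular, multiples of $G$ are Barenblatt profiles: $\lambda G=\B(\cdot,\lambda^{2-p};\lambda)$. By comparison,
\begin{equation}\label{prop}
u(s)\le\lambda G\quad\Longrightarrow\quad u(t)\le\B(\cdot,t-s+\lambda^{2-p};\lambda)\quad\text{for }t\ge s,
\end{equation}
and the same holds with both inequalities reversed. Thus, if $u_0$ is bounded with compact support, then $\rho^\sigma u$ is bounded on bounded time intervals.

\medskip
\noindent$\bullet$ \emph{Conservation of mass.} By \eqref{contr} with $v=0$, the mass does not increase. If $u_0\le\lambda G$, let $v$ be the solution with datum $\lambda G$. Then $\lambda-\int u(t)=\int(v-u)_+(t)$ does not increase either. So $\int u(t)=\int u_0$ for such data, and by density for all data.

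\medskip
\noindent$\bullet$ \emph{A vector inequality.} Let $D(\xi,\eta)=(A(\xi+\eta)-A(\eta))\cdot\xi$. Since $A'(\xi)\ge(p-1)|\xi|^{p-2}I$, we have $D(\xi,\eta)\ge(p-1)|\xi|^2(|\xi|+|\eta|)^{p-2}\ge0$. The function $r\mapsto r(r+L)^{p-2}$ is increasing, so for all $\delta,L>0$
\begin{equation}\label{vec}
|\xi|\le\delta+\frac{(\delta+L)^{2-p}}{(p-1)\delta}\,D(\xi,\eta)\qquad\text{whenever }|\eta|\le L .
\end{equation}

\subsection{Comparison with a small initial error}

\begin{lemma}\label{key}
Given $\ve,L,T>0$, there is $\delta=\delta(N,p,\ve,L,T)>0$ with the following property. Let $u$ be a solution with $u(t_1)\in L^2$, and let $v=u$ or $v=-u$. Let $\Omega$ be a bounded open set and $Q=\Omega\times[t_1,t_1+T]$. Let $\psi$ and $A(\nabla\psi)$ be of class $C^1(\overline Q)$, and put $w=(v-\psi)_+$. Assume that
\[
\psi_t-\Delta_p\psi\ge\ve,\qquad|\nabla\psi|\le L,\qquad w\le L\qquad\text{in }Q,
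\]
and that $w=0$ near $\partial\Omega\times[t_1,t_1+T]$. If $\int_\Omega w(t_1)\,dx\le\delta$, then $v\le\psi$ in $\Omega$ at time $t_1+T$.
\end{lemma}

\begin{proof}
The equation is odd, so $v_t=\Delta_pv$ in both cases. By \eqref{energy}, $Y(t)=\int_\Omega w^2\,dx$ is continuous, it is locally absolutely continuous for $t>t_1$, and $w$ is an admissible test function. For almost every $t$,
\[
-\tfrac12Y'=\int_\Omega w\,(\psi_t-v_t)\,dx\ge\ve\int_\Omega w\,dx+\int_\Omega D(\nabla w,\nabla\psi)\,dx .
\]
In this proof constants may depend on $\ve$ and $L$. By \eqref{vec} and $w\le L$ we have $w|\nabla w|\le w+CD(\nabla w,\nabla\psi)$. Hence
\[
\|w\|_1+\|\nabla(w^2)\|_1\le-CY' .
\]
The H\"older and Sobolev inequalities, with $\frac N{N-1}=\infty$ if $N=1$, now give
\[
Y\le\|w\|_1^{\frac2{N+1}}\,\|w^2\|_{\frac N{N-1}}^{\frac N{N+1}}\le(-CY')^{\frac{N+2}{N+1}} .
\]
So $(Y^{1/(N+2)})'\le-c$ as long as $Y>0$. Since $Y$ is nonincreasing and $Y(t_1)\le L\delta$, it vanishes at time $t_1+T$ if $\delta=(cT)^{N+2}/L$.
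\end{proof}

\section{Global upper pointwise estimates}\label{S3}

\begin{theorem}\label{upper}
There is $C_1=C_1(N,p)>1$ such that, if $\|u_0\|_1\le1$ and $\|u_0\|_{\X}\le1$, then
\[
u(x,t)\le C_1t^{-\alpha}G(x)\qquad\text{for }x\in\RN,\ 0<t\le1 .
\]
\end{theorem}

We first bound the mass that can leave a ball. The same bound will give the necessity of the tail condition.

\begin{lemma}\label{mass}
Every solution satisfies, for all $x_0\in\RN$ and $R,t>0$,
\begin{equation}\label{local}
\int_{B_R(x_0)}u_0\,dx\le\int_{B_{2R}(x_0)}u(t)\,dx+Ct^\mu R^{N-\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
Take $x_0=0$. By comparison and monotone convergence, we may assume that $u_0$ is bounded and vanishes outside $B_R$. For $|x|>R$ let
\[
\Psi(x,s)=\kappa s^\mu(|x|-R)^{-\sigma},\qquad\kappa^{2-p}=2(p-1)\sigma^{p-1}.
\]
Then $A(\nabla\Psi)=-(\sigma\kappa)^{p-1}s^{\mu-1}(|x|-R)^{1-\sigma}x/|x|$. Dropping the nonpositive term that comes from $\operatorname{div}(x/|x|)$, we get
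\[
\Delta_p\Psi\le(\sigma-1)(\sigma\kappa)^{p-1}s^{\mu-1}(|x|-R)^{-\sigma}=\Psi_s .
\]
Apply Lemma~\ref{key} on $\{R+d<|x|<1/d\}\times[0,t]$ with $\psi=\Psi(x,s+\ve)+\ve(1+s)$. The initial excess is zero. If $d$ is small, then $u<\psi$ near the lateral boundary, because $\rho^\sigma u$ is bounded. Letting $d\to0$ and then $\ve\to0$, we find $u(t)\le\Psi(t)$ for $|x|>R$. Since $\sigma>N$, it follows that $\int_{|x|>2R}u(t)\le Ct^\mu R^{N-\sigma}$. Conservation of mass gives \eqref{local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
The truncations $\min\{u_0,j\}\chi_{B_j}$ satisfy the hypotheses and converge to $u_0$ in $L^1$. By \eqref{contr} we may therefore assume that $u_0$ is bounded with compact support, and nontrivial.

\smallskip
\noindent\emph{Step 1. The mass of balls.} Subtract \eqref{local}, with $x_0=0$, from the total mass. This gives $\int_{|x|>2R}u(t)\le CR^{N-\sigma}$ for $t\le1$. Consequently
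\begin{equation}\label{balls}
\int_{B_{\rho_0/2}(x_0)}u(t)\,dx\le C\rho_0^{N-\sigma}\qquad\text{for }x_0\in\RN,\ \rho_0=\rho(x_0),\ t\le1 .
\end{equation}
Indeed, if $\rho_0\ge4$ the ball lies in $\{|x|>\rho_0/4\}$, and if $\rho_0<4$ it is enough to use $\|u(t)\|_1\le1$.

\smallskip
\noindent\emph{Step 2. Rescaling.} Let $\Lambda$ be the least constant such that
\[
u(x,t)\le\Lambda t^{-\alpha}\rho(x)^{-\sigma}\qquad\text{for }x\in\RN,\ 0<t\le1 .
\]
It is finite by \eqref{prop}, and we must bound it in terms of $N$ and $p$. Fix $x_0\in\RN$ and $t_0\in(0,1]$, and set
\[
h=\Lambda t_0^{-\alpha}\rho_0^{-\sigma},\qquad r=(t_0h^{p-2})^{1/p}=\Lambda^{-1/\sigma}t_0^\beta\rho_0,\qquad v(x,t)=h^{-1}u(x_0+rx,t_0t).
\]
By \eqref{scal}, $v$ is a solution. The map $x\mapsto x_0+rx$ sends the ball $B^*=\{|x|<\frac12\Lambda^{1/\sigma}\}$ into $B_{\rho_0/2}(x_0)$, where $\rho\ge\rho_0/2$. Also $hr^N=\Lambda^{1-N/\sigma}\rho_0^{N-\sigma}$. The definition of $\Lambda$ and \eqref{balls} therefore give
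\begin{equation}\label{small}
v\le2^{\alpha+\sigma}\quad\text{in }B^*\times[\tfrac12,1],\qquad\int_{B^*}v(\tfrac12)\,dx\le C\Lambda^{\frac N\sigma-1}.
\end{equation}

\smallskip
\noindent\emph{Step 3. A large $\Lambda$ could be improved.} Define $k$ and $\ell$ by $N(kq)^{p-1}=\frac14$ and $k\ell^q=2^{\alpha+\sigma+1}$. The function $\psi=\frac t2+k|x|^q$ has $A(\nabla\psi)=(kq)^{p-1}x$. So $\psi_t-\Delta_p\psi=\frac14$, and $\psi>2^{\alpha+\sigma}$ near $\partial B_\ell$.

As $N<\sigma$, there is $\Lambda_0=\Lambda_0(N,p)$ such that, if $\Lambda\ge\Lambda_0$, then $B_\ell\subset B^*$ and \eqref{small} allows us to apply Lemma~\ref{key} in $B_\ell\times[\frac12,1]$. In that case $v(x,1)\le\frac12+k|x|^q$ in $B_\ell$, and hence
\[
u(x,t_0)\le\tfrac34\Lambda t_0^{-\alpha}\rho(x)^{-\sigma}\qquad\text{in a neighbourhood of }x_0 .
\]
Since $x_0$ and $t_0$ are arbitrary, this contradicts the minimality of $\Lambda$. Therefore $\Lambda<\Lambda_0$.
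\end{proof}

\section{Large time asymptotic behaviour and lower estimates}\label{S4}

In this section we assume that
\begin{equation}\label{norm}
\|u_0\|_1=1,\qquad\|u_0\|_{\X}\le1 .
\end{equation}

\begin{theorem}\label{asym}
For each $\ve>0$ there is $T=T(N,p,\ve)\ge1$ such that, under \eqref{norm},
\[
\|u(t)-\B(\cdot,t;1)\|_1\le\ve\quad\text{and}\quad t^\alpha\|u(t)-\B(\cdot,t;1)\|_\infty\le\ve\qquad\text{for }t\ge T .
\]
\end{theorem}

\begin{theorem}\label{lower}
There is $c_1=c_1(N,p)\in(0,1)$ such that, under \eqref{norm},
\[
u(x,t)\ge c_1t^\mu G(x)\qquad\text{for }x\in\RN,\ 0<t\le1 .
\]
\end{theorem}

We first deduce the second result from the first.

\begin{proof}[Proof of Theorem~\ref{lower}]
Take $\ve=\frac12\min_{|y|\le1}G(y)$, and let $T_0$ be the corresponding time in Theorem~\ref{asym}. Then $u(x,T)\ge\ve T^{-\alpha}$ whenever $T\ge T_0$ and $|x|\le T^\beta$. On the shell $j-1\le|x|<j$, where $j\ge1$ is an integer, use \eqref{BC} with $T=T_0j^{1/\beta}$:
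\[
u(x,t)\ge\ve\,t^\mu T^{-\alpha-\mu}=\ve\,T_0^{-\beta\sigma}t^\mu j^{-\sigma}\ge c\,t^\mu\rho(x)^{-\sigma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asym}]
Let $\tau=C_1^{2-p}$. By Theorem~\ref{upper} and \eqref{prop},
\begin{equation}\label{above}
u(t)\le\B(\cdot,t-1+\tau;C_1)\qquad\text{for }t\ge1 .
\end{equation}

\noindent\emph{Step 1. Self-similar variables.} We shift time by more than \eqref{above} suggests, so that the rescaled solution has a strictly smaller tail than every $F_a$. Set
\[
e^s=t-1+2\tau,\qquad U(y,s)=e^{\alpha s}u(e^{\beta s}y,t),\qquad s>s_0:=\log(2\tau).
\]
Then $\int U\,dy=1$ and
\[
U_s=\operatorname{div}\big(A(\nabla U)+\beta yU\big).
\]
With $k=1-\tau e^{-s}\in(\frac12,1)$, formulas \eqref{above} and \eqref{Bar} give
\[
U(y,s)\le\B(y,k;C_1)\le k^\mu F_{a_0}(y),\qquad a_0:=2^{-\beta q}b_1C_1^{-(2-p)\beta q}.
\]
Fix $a>a_0$. Since $k<1$ and $F_{a_0}/F_a\to1$ at infinity, the set $\{U(s)>F_a\}$ is bounded, locally uniformly in $s$.

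\smallskip
\noindent\emph{Step 2. A bounded entropy.} Define $\zeta(y,s)\in[0,a-a_0]$ by
\[
\max\{U,F_a\}=F_{a-\zeta},\qquad\text{that is,}\qquad\zeta=a+b_2|y|^q-\max\{U,F_a\}^{-1/\gamma},
\]
and let
\[
E(s)=\int_{\RN}\int_{a_0}^a(U-F_m)_+\,dm\,dy\in[0,a].
\]
The derivative of the inner integral with respect to $U$ is the length of $\{m\in(a_0,a):F_m<U\}$, which is $\zeta$. Both the inner integral and $\zeta$ vanish where $U\le F_a$, so they have compact support in $y$. By \eqref{energy}, $U_s$ and $\nabla U$ belong to $L^p_{\rm loc}$. Hence $E$ is locally absolutely continuous, and for almost every $s$ the bounded function $\zeta(s)\in W^{1,p}$ is an admissible test function.

Let $\eta(y)=-\nabla(b_2|y|^q)$, so that $\beta y=-\gamma^{p-1}A(\eta)$. Where $\zeta>0$ we have $U=F_{a-\zeta}\ge F_a$, and therefore $A(\nabla U)=\gamma^{p-1}UA(\nabla\zeta+\eta)$. Elsewhere $\nabla\zeta=0$ almost everywhere. It follows that
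\begin{equation}\label{diss}
-E'=\int\big(A(\nabla U)+\beta yU\big)\cdot\nabla\zeta\,dy\ge\gamma^{p-1}\int F_a\,D(\nabla\zeta,\eta)\,dy .
\end{equation}

\smallskip
\noindent\emph{Step 3. Convergence in $L^1$.} Given $\ve>0$, choose $a$ and $R$ so that
\[
\int F_a\,dy\le\ve,\qquad\int_{|y|>R}F_{a_0}\,dy\le\ve .
\]
For any $\delta>0$, \eqref{vec} and \eqref{diss} give
\[
\int_{B_R}|\nabla\zeta|\,dy\le\delta|B_R|-C(a,R,\delta)\,E'(s).
\]
Average this over $(s_0,s_0+S)$ and use $0\le E\le a$. If $S=S(a,R,\delta)$ is large, we find a time $s_1$ in this interval at which $\int_{B_R}|\nabla\zeta|\le2\delta|B_R|$.

Let $m\in[a_0,a]$ be the mean of $a-\zeta(s_1)$ over $B_R$. The map $a'\mapsto F_{a'}(y)$ is Lipschitz on $[a_0,\infty)$, with constant $\gamma a_0^{-\gamma-1}$. By Poincar\'e's inequality, at time $s_1$,
\[
\|F_{a-\zeta}-F_m\|_{L^1(B_R)}\le CR\,\delta|B_R|\le\ve,
\]
once $\delta$ is fixed small enough. Moreover $|U-F_{a-\zeta}|\le F_a$, and outside $B_R$ we can use $|U-F_m|\le F_{a_0}$. Altogether $\|U(s_1)-F_m\|_1\le3\ve$.

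The profiles $F_m$ and $G$ are ordered, and $\int G=\int U=1$. Hence $\|F_m-G\|_1=|\int(F_m-U)|\le3\ve$, and $\|U(s_1)-G\|_1\le6\ve$. In the original variables,
\[
\|u(t)-\B(\cdot,t-1+2\tau;1)\|_1\le6\ve
\]
at some time $t\le e^{s_0+S}$. By \eqref{contr} this persists at all later times. Finally $|\partial_t\B|\le C\B/t$, so removing the time shift costs at most $C/t$. All choices depend only on $N,p,\ve$, and the $L^1$ estimate is proved.

\smallskip
\noindent\emph{Step 4. Convergence in $L^\infty$.} For $\lambda\ge2$ consider the solution
\begin{equation}\label{ulambda}
u^\lambda(x,t)=\lambda^\alpha u(\lambda^\beta x,\lambda t).
\end{equation}
Write $\B=\B(\cdot,\cdot;1)$, which this scaling leaves unchanged. For $\frac12\le t\le1$ we have $u^\lambda+\B\le CG$ by \eqref{above}, and $|\nabla\B|\le C$. Take $v=\pm u^\lambda$ and $\psi=\pm\B+\ve t$, with the same sign. Then $\psi_t-\Delta_p\psi=\ve$, and $(v-\psi)_+$ is bounded by $C$ and vanishes outside a fixed ball. Its integral at time $\frac12$ is at most
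\[
\|u^\lambda(\tfrac12)-\B(\tfrac12)\|_1=\|u(\tfrac\lambda2)-\B(\tfrac\lambda2)\|_1 .
\]
By Step 3, this is below the threshold of Lemma~\ref{key} once $\lambda\ge T(N,p,\ve)$. The lemma, applied in large balls with both signs, gives $|u^\lambda(1)-G|\le\ve$. This is the $L^\infty$ estimate at time $\lambda$.
\end{proof}

\section{Optimality of the $\X$ data: proof of Theorem~\ref{main}}\label{S5}

\noindent\emph{Normalization.} Assume (i), and apply \eqref{scal} with $x_0=0$, $r^{\sigma-N}=K/M$ and $\lambda=r^N/M$. The mass is multiplied by $\lambda r^{-N}=1/M$, and the $\X$ norm by $\lambda r^{-\sigma}=1/K$. The new unit of time is $\lambda^{p-2}r^p=t_*$, and $\B(\cdot,\cdot;M')$ becomes $\B(\cdot,\cdot;M'/M)$. So it suffices to prove (ii), \eqref{constants} and (iii) under \eqref{norm}, with $M=t_*=1$.

\medskip
\noindent\emph{{\rm(i)} implies {\rm(ii)}.} Theorems~\ref{upper} and~\ref{lower}, at time $\theta=\min\{1,t_0\}$, give
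\[
c_1\theta^\mu G\le u(\theta)\le C_1\theta^{-\alpha}G .
\]
By \eqref{prop} and its reverse, (ii) holds with the constants \eqref{constants}.

\medskip
\noindent\emph{{\rm(i)} implies {\rm(iii)}.} With the notation \eqref{ulambda}, we must show that $u^\lambda(\cdot,1)/G\to1$ uniformly as $\lambda\to\infty$. By (ii) with $t_0=1$, for $\lambda>1$,
\[
\B(y,1-\tau_1/\lambda;M_1)\le u^\lambda(y,1)\le\B(y,1+\tau_2/\lambda;M_2).
\]
Formula \eqref{Bar} shows that $\B(y,k;M_i)/G(y)\to1$ as $(k,|y|)\to(1,\infty)$. So for each $\ve>0$ there is $R$ such that $|u^\lambda(y,1)/G(y)-1|\le\ve$ for $|y|\ge R$ and all large $\lambda$. In $B_R$ the function $G$ is bounded away from zero, and the same bound follows from Theorem~\ref{asym}.

\medskip
\noindent\emph{Each of {\rm(ii)} and {\rm(iii)} implies {\rm(i)}.} In both cases $u_0\ne0$, and $\rho^\sigma u(T)$ is bounded for some $T>0$. Lemma~\ref{mass}, with centre $z\ne0$ and radius $|z|/4$, gives
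\[
\int_{B_{|z|/4}(z)}u_0\,dx\le\int_{B_{|z|/2}(z)}u(T)\,dx+CT^\mu|z|^{N-\sigma}\le C'|z|^{N-\sigma},
\]
with $C'$ independent of $z$. Each annulus $\{2^jR\le|x|\le2^{j+1}R\}$ is covered by a number of such balls, centred in it, that depends only on $N$. Summing over $j\ge0$ and using $\sigma>N$, we obtain $\int_{|x|>R}u_0\le CC'R^{N-\sigma}$ for every $R>0$. Thus $u_0\in\X\setminus\{0\}$. \qed

\end{document}
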